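\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem*{rem}{Remarks}
\newtheorem{claim}{Claim}[thm]

\begin{document}
\title{The complexity of nonrepetitive coloring\\ with a fixed number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coloring of the edges or vertices of a graph is nonrepetitive if the colors along a path never spell a word of the form $xx$. Manin showed that deciding whether a graph has a nonrepetitive edge coloring with $k$ colors is $\mathbf{\Sigma}_2^p$-complete when $k$ is part of the input. We show that it is $\mathbf{\Sigma}_2^p$-complete for every sufficiently large fixed $k$, even on bipartite graphs of maximum degree $k$ whose pathwidth is bounded by an absolute constant.

For vertex colorings we prove $\mathbf{\Sigma}_2^p$-completeness for every fixed $k\ge4$, again on graphs of bounded pathwidth. This settles an open problem from the compendium of Schaefer and Umans.
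\end{abstract}

\section{Introduction}

A nonempty word of the form $xx$ is a \emph{square}, and a word with no square factor is \emph{squarefree}. Thue \cite{thue1} proved in 1906 that three letters suffice to build an infinite squarefree word. Alon, Grytczuk, Ha\l uszczak, and Riordan \cite{alon} carried the idea over to graphs. Call a path \emph{square} if its colors spell a square; our paths never repeat a vertex. A coloring is \emph{nonrepetitive} if it has no square path. The least number of colors in a nonrepetitive edge coloring of $G$ is the \emph{Thue number} $\pi(G)$. The corresponding number for vertex colorings is the \emph{Thue chromatic number}, which we write $\pi_v(G)$. Wood \cite{wood} surveys the subject.

Both numbers are bounded on graphs of bounded degree \cite{alon}, and K\"undgen and Pelsmajer \cite{kp} showed that $\pi_v(G)\le4^w$ if $G$ has treewidth $w$. Finding the exact values is another matter. To say that one of them is at most $k$ is to say that some coloring is squarefree on every path, so the decision problems lie in $\mathbf{\Sigma}_2^p$.

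Marx and Schaefer \cite{ms} proved that checking a given vertex coloring is \textbf{coNP}-complete, even when it uses four colors. Manin \cite{manin} proved that deciding whether $\pi(G)\le k$ is $\mathbf{\Sigma}_2^p$-complete. In his reduction the number of colors, the maximum degree and the treewidth all grow with the formula. The 2008 version of the compendium of Schaefer and Umans \cite{su} records Manin's theorem and lists the vertex problem, \textsc{Thue chromatic number}, as open problem O9. We know of no later solution, and of no $\mathbf{\Sigma}_2^p$-hardness result for either problem with $k$ fixed.

We show that none of these three parameters needs to grow. There are absolute constants $k_0$ and $w_0$ such that, for every fixed $k\ge k_0$, deciding whether $\pi(G)\le k$ is $\mathbf{\Sigma}_2^p$-complete on bipartite graphs of maximum degree $k$ and pathwidth at most $w_0$ (Theorem~\ref{edge}). We also show that deciding whether $\pi_v(G)\le k$ is $\mathbf{\Sigma}_2^p$-complete for every fixed $k\ge4$, on graphs of pathwidth $k+O(1)$ (Theorem~\ref{vertex}). Thus nonrepetitive coloring differs sharply from proper coloring, which takes linear time once the number of colors and the pathwidth are fixed.

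The cases $k\le2$ are easy, since a squarefree binary word has at most three letters. For vertex colorings this leaves only $k=3$, which we do not settle. For edge colorings our $k_0$ is very large, and the range $3\le k<k_0$ remains open.

\section{Methods}

As in \cite{manin}, we separate a global structure, which encodes a formula, from a local structure, which forces a coloring. The global structure is a version of the problem of finding a path that avoids forbidden pairs of vertices \cite{gmo}. The pairs needed to express a formula form a wide grid. However, a square has two halves which must make the same choices, so we can let each half enforce half of the pairs. Each half then needs only a narrow graph.

With a fixed palette, colors must be reused without creating new squares, and they must be forced from a distance. For vertex colorings we replace edges by long squarefree words, a familiar device in this subject (compare \cite{ms}). We force these words from three root vertices which no square can visit.

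For edge colorings the degree is at most $k$, so roots are unavailable. We instead carry colors along long, thin subgraphs of hypercubes. The use of saturated vertices to make hypercubes rigid is Manin's. A position code in the manner of \cite{kp} shows that the two halves of a square must move in step.

Throughout, $O(1)$ denotes a bound independent of both the formula and $k$.

\section{Preliminaries}

The first lemma is a form of Manin's saturation lemma \cite{manin}.

\begin{lm}[Saturation]\label{sat}
Let a bipartite graph be nonrepetitively edge-colored with $k$ colors, and let $s,s'$ have degree $k$. If a path of length two from $s$ to $s'$ is colored $\alpha\beta$, then another such path is colored $\beta\alpha$.
\end{lm}
\begin{proof}
The coloring is proper, so there are edges $xs$ of color $\beta$ and $s'x'$ of color $\alpha$. Adding them to the given path produces a walk colored $\beta\alpha\beta\alpha$. This walk is a path unless $x=x'$.
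\end{proof}

Let $\theta=\theta_1\theta_2\cdots=2332322332232332\cdots$ be the Thue--Morse word, the fixed point of $2\mapsto23$, $3\mapsto32$. It is \emph{overlap-free} \cite{thue2}: no factor of length $2p+1$ has period $p$. Its prefixes of length $4^h$ are palindromes. It is a concatenation of blocks of length 16, each equal to the one displayed or to its complement.

For $c\in\{2,3\}$, let $\bar c$ be the other element of $\{2,3\}$. Given a word $x$ over $\{1,2,3\}$ with no factor $11$, form $F(x)$ by inserting a \emph{filler} between every two consecutive letters. Between different letters the filler is the third letter, and between $c$ and $c$ it is $\bar c$. The word $F(\theta)$ is a classical one of Thue's.

\begin{lm}\label{word}
$F(\theta)$ is squarefree.
\end{lm}
\begin{proof}
Adjacent letters differ. Since $\theta$ has no factor $ccc$, any four consecutive letters of $F(\theta)$ include a 1, and every 1 is a filler. Hence a square has even period $2p$. The letters of $\theta$ inside it form a square of period $p$. The square begins or ends with a filler, and a filler together with one neighbor determines its other neighbor. So the square in $\theta$ extends by one letter to an overlap, which is impossible.
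\end{proof}

The next lemma is a variant of a lemma of K\"undgen and Pelsmajer \cite{kp}. Distances in $\mathbb N^2$ are taken in the maximum norm.

\begin{lm}[Position code]\label{code}
For every $D$ there is a map $\kappa$ on $\mathbb N^2$, with at most $(9D)^2$ values and computable in time polynomial in the coordinates, which has the following property. If consecutive points of $x_1,\ldots,x_{2r}$ are within distance $D$, and $\kappa(x_i)=\kappa(x_{i+r})$ for all $i\le r$, then $x_i=x_{i+r}$ for all $i\le r$.
\end{lm}
Taking $r=1$, we see that distinct points within distance $D$ have different codes.
\begin{proof}
We code the two coordinates separately. Let $\omega_0\omega_1\cdots=F(\theta)$, and give $x\in\mathbb N$ the code $(b\bmod3,\ \omega_b,\ x\bmod D)$, where $b=\lfloor x/D\rfloor$.

The numbers $b_i=\lfloor x_i/D\rfloor$ change by at most 1 at each step, so their residues modulo 3 determine the steps. Hence $b_{i+r}-b_i$ is a constant $\delta$. Since $b_{r+1}=b_1+\delta$ is within 1 of $b_r$, the numbers $b_1,\ldots,b_r$ fill an interval of at least $|\delta|$ integers. On this interval $\omega_b=\omega_{b+\delta}$, so $\delta=0$ by Lemma~\ref{word}. The last entry of the code now gives $x_i=x_{i+r}$.
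\end{proof}

\section{The global structure}

Both reductions start from the $\mathbf{\Sigma}_2^p$-complete problem \cite{stock,wrath} of deciding a sentence
\[
\exists z_1\cdots\exists z_p\ \forall z_{p+1}\cdots\forall z_n\ \neg\varphi,
\]
where $\varphi$ is a conjunction of $m$ clauses with three literals each. Fix $q\in\{2,3\}$ and a large absolute constant $\ell$.

We first build a graph $B$ on a grid with rows $1,\ldots,2m$ and columns $0,\ldots,\ell n$. Several vertices may share a grid point. A \emph{bundle} consists of two or three internally disjoint horizontal paths with the same ends, each advancing one column per edge. These paths are its \emph{branches}, and each branch \emph{asserts} a literal.
\begin{itemize}
\item Row $2j-1$ is a series of $n$ bundles. The $i$th runs from column $(i-1)\ell$ to column $i\ell$ and has two branches, asserting $z_i$ and $\neg z_i$. The first $p$ bundles of row 1 are called \emph{existential}; when $q=3$ they have a third branch, also asserting $\neg z_i$.
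\item Row $2j$ is a single bundle running from column $\ell n$ back to column 0. Its branches assert the literals of the $j$th clause.
\item An edge joins the end of each row to the beginning of the next. A new vertex at $(1,0)$, the \emph{start}, is joined to the beginning of row 1. From the end of row $2m$ a new path climbs column 0, one row per edge, to a vertex at $(1,0)$ called the \emph{finish}.
\end{itemize}
Orient all edges from start to finish. The \emph{position} of an edge is the grid point of its initial vertex.

A branch in row $2j-1$ \emph{clashes} with a branch in row $2j$ or $2j+1$ if they assert opposite literals, say of the variable $z_i$. For each clash we choose a column between $(i-1)\ell$ and $i\ell$. The two vertices of these branches in that column form a \emph{forbidden pair} of index $j$. For each existential bundle we also choose a column, and we call the edges of the bundle leaving that column its \emph{switches}.

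There are at most 15 clashes for given $i$ and $j$. So for large $\ell$, using different columns for odd and even $j$, we can arrange that the columns chosen in any one row are at least 10 apart from each other and from the multiples of $\ell$.

Now take two copies of $B$. Form $\Lambda_1$ from the first by identifying each forbidden pair of odd index, and by merging the $q$ switches of each existential bundle into one edge, left end to left end. Form $\Lambda_2$ from the second by identifying each forbidden pair of even index. Finally, identify the finish of $\Lambda_1$ with the start of $\Lambda_2$, and call this cut vertex the \emph{link}. The result is a simple graph $\Lambda$ of degree $O(1)$.

A \emph{setting} $\sigma$ selects one switch from each existential bundle. It thereby assigns values to $z_1,\ldots,z_p$, and every assignment arises in this way. We call $\sigma$ \emph{blocking} if no extension of these values satisfies $\varphi$. Our sentence is true if and only if a blocking setting exists.

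Given $\sigma$, the \emph{label} of an edge of $\Lambda$ is the edge of $B$ it came from; a merged switch is labeled by the selected switch. An edge has the position of its label, which does not depend on $\sigma$. Each label occurs at most once in each copy, and two edges with the same label are \emph{twins}. The spacing of the columns gives two facts.
\begin{enumerate}
\item[(S1)] No edge of $B$ contains both a vertex that is identified with another in forming $\Lambda_1$ and a vertex that is identified with another in forming $\Lambda_2$.
\item[(S2)] Any two switches of $\Lambda$, and any two twins, are at distance at least 3 in $\Lambda$.
\end{enumerate}
For twins, (S2) holds because a path between them passes through the link, and no label is within distance 2 of both the start and the finish.

\begin{lm}[Repeated labels]\label{base}
Fix a setting $\sigma$.
\begin{enumerate}
\item[(1)] If $\sigma$ is not blocking, then $\Lambda$ has a path from the start of $\Lambda_1$ to the finish of $\Lambda_2$ whose halves are the two copies of one path in $B$.
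\item[(2)] Let $W,W'$ be paths in $\Lambda$ with the same nonempty sequence of labels and with no common edge or common interior vertex. Then one lies in $\Lambda_1$ and the other in $\Lambda_2$.
\item[(3)] If moreover the last vertex of $W$ is equal or adjacent to the first vertex of $W'$, then $\sigma$ is not blocking.
\end{enumerate}
\end{lm}
\begin{proof}
For (1), take a satisfying assignment that agrees with $\sigma$. Walk through $B$ from start to finish along branches that assert true literals, using the selected switches. This path contains no forbidden pair, so both of its copies are paths.

For (2), corresponding edges of $W$ and $W'$ are twins and so lie in different copies. If $W$ changed copies, then so would $W'$, and the link would be interior to both.

For (3), after reversing and exchanging the paths if necessary, we have $W\subseteq\Lambda_1$ and $W'\subseteq\Lambda_2$. By (S2) they have at least two edges each. Two consecutive labels meet in both copies, so by (S1) they meet in $B$. As $\Lambda$ is simple, their common vertex in $B$ maps to the vertex at which $W$, and likewise $W'$, passes from one to the other. Hence $W$ and $W'$ are the images of a single path $R$ in $B$. Since both images are paths, $R$ contains no forbidden pair. Since $W\subseteq\Lambda_1$, it uses only selected switches.

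The last vertex of $W$ and the first vertex of $W'$ are each equal or adjacent to the link. So $R$ begins within one edge of the start, ends within one edge of the finish, and traverses a branch of every bundle. No two of these branches clash. Thus all odd rows assert the same assignment, which agrees with $\sigma$, and each even row asserts a literal that is true under it.
\end{proof}

\begin{lm}[Layout]\label{layout}
There are an absolute constant $K$ and a polynomial-time computable ordering $f_1,\ldots,f_M$ of the edges of $\Lambda$ such that:
\begin{enumerate}
\item[(1)] at most $K$ edges of $B$ have any given position;
\item[(2)] edges that meet in $\Lambda$, or are consecutive in the ordering, have positions within distance $K$;
\item[(3)] for each $i$, at most $K$ vertices meet both an edge $f_j$ with $j\le i$ and an edge $f_{j'}$ with $j'\ge i$;
\item[(4)] the switches coming from one bundle are consecutive.
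\end{enumerate}
In particular, $\Lambda$ has pathwidth $O(1)$.
\end{lm}
\begin{proof}
Put row $r$ of $\Lambda_1$ in \emph{strip} $\lceil r/4\rceil$, and row $r$ of $\Lambda_2$ in strip $\lceil(r+2)/4\rceil$. Every identification then takes place within one strip and one column. A \emph{cell} consists of the edges whose positions have a given strip and column. Each cell is nonempty and has $O(1)$ edges, and the switches of one bundle lie in one cell.

Order the cells by strip, and within a strip by column, increasing in odd strips and decreasing in even ones. Order each cell so that (4) holds. Then (1) and (2) are immediate. The edges at a vertex lie in at most three consecutive cells, except for $O(1)$ vertices for each $h$ at which $\Lambda$ passes between strips $h$ and $h+1$. This gives (3). The sets in (3) form a path decomposition.
\end{proof}

\section{THUE CHROMATIC NUMBER}

We treat vertex colorings first, since the local structure is simpler.

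\begin{thm}\label{vertex}
For every fixed $k\ge4$, it is $\mathbf{\Sigma}_2^p$-complete to decide whether $\pi_v(G)\le k$, even for graphs of pathwidth at most $k+O(1)$.
\end{thm}
\begin{proof}
A vertex adjacent to all others needs a color of its own and then lies on no square. Adding one therefore raises $\pi_v$ by exactly one, and it raises the pathwidth by at most one. So we may assume $k=4$. We use the colors $0,1,2,3$ and take $q=2$.

We begin by giving each edge of $B$ a word. The two switches of a bundle receive the \emph{short} words $F(121)=13231$ and $F(131)=12321$.

Let $B$ have $N$ edges, and let $L$ be the least power of 4 with $L\ge64N$. For the $i$th edge that is not a switch, put $c=3$ if the edge immediately follows a switch, and $c=2$ otherwise. The $i$th block of 16 letters of $\theta$ contains both $2232$ and $3323$. So we can choose $a$ such that $\theta_{a-1}\theta_a\theta_{a+1}\theta_{a+2}=cc\bar cc$ lies in this block. The edge receives the \emph{long} word
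\[
F(1\,\theta_a\theta_{a+1}\cdots\theta_{L+1-a}\,1)=1\,\bar c\,c\,1\,\bar c\,1\,c\cdots.
\]

\begin{claim}\label{words}
All these words are squarefree palindromes. The long words are distinct, and a long word shares less than half of its length as a common prefix with any other word.
\end{claim}
\begin{proof}
The short words can be checked directly. A long word is a palindrome because $\theta_1\cdots\theta_L$ is. Since $\theta_{a-1}=\theta_a$, deleting its two end letters leaves a factor of $F(\theta)$. By Lemma~\ref{word} and symmetry, it remains to exclude squares that are prefixes. The displayed letters exclude periods up to 3. A longer period would repeat the factor $1\bar cc1$. All 1s other than the end letters are in even places, so this repetition would have to end the word. The word would then have at most 8 letters, whereas it has more than $L$.

If long words with indices $a\ne a'$ agreed in more than $2|a-a'|$ initial letters, then $F(\theta)$ would contain a square of period $2|a-a'|$. Since $2|a-a'|<32N\le L/2$, the claim follows.
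\end{proof}

Form a graph $H$ from $\Lambda$ as follows. The vertices of $\Lambda$ are called \emph{junctions}. Replace each edge by a \emph{wire}, a path with one vertex for each letter of its word, and join the ends of the wire to the two junctions. A merged switch becomes a wire with five vertices, and its middle vertex is called \emph{free}. All other wire vertices in odd places are \emph{marked}, and their \emph{type} is their letter.

Each marked or free vertex has a \emph{connector}. For an end of a wire, which has type 1, this is the adjacent junction. For any other it is a new pendant vertex. The connector of a marked vertex is given the type of that vertex.

The graph $G$ consists of:
\begin{itemize}
\item four disjoint copies of $H$;
\item for each $c\in\{1,2,3\}$, a triangle with one marked vertex of type $c$, which has a new connector of type $c$;
\item three \emph{roots} $r_1,r_2,r_3$, and four \emph{hubs}, each adjacent to all three roots.
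\end{itemize}
Each connector of type $c$ is joined to the two roots other than $r_c$. The connector of a free vertex is joined to $r_1$ only. Apart from the three roots, $G$ is made of components of size $O(1)$ and subdivisions of $\Lambda$ with pendant vertices. So it has pathwidth $O(1)$ by Lemma~\ref{layout}.

\begin{claim}\label{force}
Given a nonrepetitive 4-coloring of $G$, we can rename the colors and choose a setting so that, in some copy of $H$, all junctions have color 0 and every wire spells the word of its label.
\end{claim}
\begin{proof}
Suppose two roots had the same color. Then two hubs would also have the same color, and these four vertices would form a square. So we may assume that $r_c$ has color $c$ and that the hubs have color 0. Let $h$ be a hub.

A connector $\mu$ of type $c$ has color 0 or $c$; call it \emph{bad} in the second case. If $\mu$ is not bad, then each marked neighbor $v$ has color $c$. Indeed, if $v$ had a color $d\notin\{0,c\}$, then $v\mu r_dh$ would read $d0d0$.

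Suppose there are two bad connectors of type $c$. Let $\mu$ be any bad connector of this type, $\mu'$ another one, and $v$ a marked neighbor of $\mu$. For $d\notin\{0,c\}$, the vertex $v$ cannot have color $d$, since $v\mu r_d\mu'$ would read $dcdc$. So $v$ has color 0. Nor can $v$ have a neighbor $y$ of color $d$, since $yv\mu r_dhr_c$ would read $d0cd0c$. Thus all neighbors of $v$ have color $c$.

It follows that the connector $\mu_x$ of the marked vertex $x$ in the triangle of type $c$ is not bad. So $x$ has color $c$, and one of its two neighbors $y$ in the triangle has a color $d\notin\{0,c\}$. But then $v\mu r_d\mu_xxy$ reads $0cd0cd$. This contradiction shows that there are at most three bad connectors in all. We now work in a copy of $H$ that has none.

Let $y$ lie on a wire between marked vertices $u,v$, with types $c,d$ and connectors $\mu_u,\mu_v$. If $c\ne d$, then $y$ cannot have color 0, since $r_d\mu_uuyv\mu_vr_ch$ would read $d0c0d0c0$. So $y$ has the third nonzero color. If $c=d$, then the next marked vertex has type $\bar c$, so the vertex $y'$ after $v$ has color 1. Color 0 at $y$ would make $\mu_uuyv$ a square, and color 1 would make $uyvy'$ a square. So $y$ has color $\bar c$. Hence every wire without a free vertex spells its word.

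In particular, for each $c\in\{2,3\}$ a long wire contains a marked vertex $v_c$ of type $c$ whose neighbors on the wire have colors 1 and $\bar c$. Let $\mu_c$ be its connector. Now consider a wire $u_1\cdots u_5$ in which $u_3$ is free. Let $\mu$ be the connector of $u_3$, and $J$ the junction next to $u_1$. We know that $u_1$ and $u_5$ have color 1. Whatever we show for $u_2$ holds for $u_4$ by symmetry.

\emph{Case 1}: $\mu$ has color 0. The path $u_3\mu r_1h$ shows that $u_3$ has a color $c\in\{2,3\}$. If $u_2$ had color 0, then $r_cJu_1u_2u_3\mu r_1h$ would read $c010c010$. So the wire spells $1\bar cc\bar c1$.

\emph{Case 2}: $\mu$ has color $c\in\{2,3\}$. If $u_3$ had color 0, then $u_3\mu r_1\mu_cv_c$ would extend to a path reading $0c10c1$. Suppose $u_3$ has color 1. The paths $Ju_1u_2u_3$ and $u_2u_3\mu r_1$ exclude the colors 0 and $c$ at $u_2$. Then $u_2$ and $u_4$ both have color $\bar c$, and $u_1u_2u_3u_4$ is a square. So $u_3$ has color $\bar c$. If $u_2$ had color 0, then $u_1u_2u_3\mu r_1\mu_{\bar c}v_{\bar c}$ would extend to a path reading $10\bar cc10\bar cc$. So the wire spells $1c\bar cc1$.

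In both cases the wire spells a short word. These words determine the setting.
\end{proof}

The setting in Claim~\ref{force} must be blocking. Otherwise the path from Lemma~\ref{base}(1), followed along the wires and stopped just before its last junction, would be a square. So $\pi_v(G)\le4$ implies that the sentence is true.

Conversely, let $\sigma$ be blocking. Color each wire by the word of its label, all connectors and hubs by 0, and $r_c$ by $c$. Color each triangle with $1,2,3$, giving the marked vertex its type. From now on we count free vertices as marked. The coloring is proper, and it has the following properties.
\begin{enumerate}
\item[(a)] All neighbors of a root have color 0. Any other vertex with a neighbor of color 0 is marked and has only one such neighbor. No two marked vertices are adjacent.
\item[(b)] A neighbor of $r_d$ has no other neighbor of color $d$. If a connector has a marked neighbor of color $d$, then each of its neighbors is a root or has color $d$.
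\end{enumerate}
Suppose that $P=p_1\cdots p_{2t}$ is a square path. Then $t\ge2$.

\begin{claim}
$P$ contains no root.
\end{claim}
\begin{proof}
A root cannot be interior to either half of $P$. Its partner in the other half would be a non-root with two neighbors of color 0, against (a). After reversing $P$ if necessary, two cases remain.

\emph{Case 1}: $p_t=r_d$. Then $p_{t-1}$, $p_{t+1}$ and $p_{2t-1}$ have color 0, and $p_{2t}$ is a marked vertex of color $d$. If $t=2$, then $p_3$ violates (b). Otherwise $p_{2t-2}$ is not a root, since it is either $p_{t+1}$ or interior to the second half. By (b) it has color $d$. Then $p_{t-2}$ has color $d$, and $p_{t-1}$ violates (b).

\emph{Case 2}: $p_1=r_d$. Then $p_2$ and $p_{t+2}$ have color 0, and $p_{t+1}$ is a marked vertex of color $d$. By (b), $p_3$ does not have color $d$, so $t\ge3$. The vertex $p_{t+3}$ has the color of $p_3$ and is adjacent to $p_{t+2}$, so by (b) it is a root. It is not interior to the second half, so $t=3$. Now $p_3$ is not a root, since it has the color of the root $p_6$. Being adjacent to $p_2$, it is marked. But $p_4$ is marked too, against (a).
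\end{proof}

A triangle and its connector have four distinct colors, so $P$ lies in one copy of $H$. There a connector that is not a junction can only be an end of $P$, say $p_1$. Then $p_2$ has color 2 or 3. But $p_{t+1}$ is an interior vertex of color 0, hence a junction, so $p_{t+2}$ has color 1. This is a contradiction. Thus $P$ uses only wires and junctions. Each half contains the same number $j$ of junctions, and $j\ge1$ by Claim~\ref{words}.

Suppose $j=1$, so that $P$ reads $U0VU0V$. The wire between the two junctions spells the palindrome $VU$. The word $V$ is a common prefix of this word and the word of another wire at the second junction. Likewise the reverse of $U$ is a common prefix with the word of another wire at the first junction. (Either statement is vacuous if the word in question is empty.) Adjacent edges have different labels by (S2), so Claim~\ref{words} shows that $VU$ is not long. If $VU$ is short, then the other wires begin with $1321$ at one junction and with $1231$ at the other. The two common prefixes then have lengths at most 3 and 1 in some order, which is too little for five letters.

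So $j\ge2$. The junctions in the two halves trace disjoint paths $W,W'$ in $\Lambda$, with the end of $W$ adjacent to the beginning of $W'$. Corresponding edges have the same word, so corresponding long edges have the same label. By (S2), $W$ is not a single switch, and each switch of $W$ is next to a long edge of $W$. The label of that edge determines the bundle of the switch and of its partner in $W'$. Within a bundle the word determines the label. Hence $W$ and $W'$ have the same labels, and Lemma~\ref{base}(3) contradicts the choice of $\sigma$.

Thus $\pi_v(G)\le4$ if and only if the sentence is true. The construction takes polynomial time.
\end{proof}

\begin{rem}
With $p=0$, the coloring above is nonrepetitive exactly when $\varphi$ is unsatisfiable. So the theorem of Marx and Schaefer on checking 4-colorings also holds for graphs of bounded pathwidth.
\end{rem}

\section{THUE NUMBER}

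We come to the main result. The graph will be assembled from pieces of the following kind.

Let $Z$ be an abelian group in which $x+x=0$ for all $x$. Fix a set of distinct \emph{generators} such that no sum of an odd number of them is zero. Each element of $Z$ is then either even or odd. Given a set $S$ of even elements, the \emph{piece} on $S$ is a bipartite graph. One side is $S$. The other side, $T$, consists of the elements that have the form $s+g$, with $s\in S$ and $g$ a generator, in at least two ways. We join $s$ to $s+g$ whenever $s+g\in T$, and call $g$ the generator of this edge.

A \emph{hop} is a path of length two between vertices of $S$. Its \emph{sum} is the sum of its ends, which is also the sum of its two generators. The hops from $s$ to $s'$ correspond to the ordered ways of writing $s+s'$ as a sum of two generators.

\begin{thm}\label{edge}
There are constants $k_0$ and $w_0$ such that, for every fixed $k\ge k_0$, it is $\mathbf{\Sigma}_2^p$-complete to decide whether $\pi(G)\le k$, even for bipartite graphs of maximum degree $k$ and pathwidth at most $w_0$.
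\end{thm}
\begin{proof}
Take $q=3$, take $K$ and $f_1,\ldots,f_M$ from Lemma~\ref{layout}, and take $\kappa$ from Lemma~\ref{code} with $D=27K$. We use two kinds of pieces. In both, the generators not written with the symbol $a$ are called \emph{rails}.

A \emph{tube} has independent generators $a,a',r_2,\ldots,r_{3M}$. For $1\le j\le3M$, its $j$th \emph{section} is the 4-cycle
\[
r_2+\cdots+r_j+\{0,\ a,\ a+a',\ a'\},
\]
and $S$ consists of the two even vertices of each section. The possible sums of hops are $a+a'$, within a section; $a+r_j$ and $a'+r_j$, between sections $j-1$ and $j$; and $r_j+r_{j+1}$, between sections $j-1$ and $j+1$. The edges with generator $a$ or $a'$ are exactly the edges of the sections.

A \emph{choice piece} has generators $a_i,b_i,b_i'$ for $0\le i\le3$ and $c_j$ for $1\le j\le3$, subject only to
\[
a_0+a_1+a_2+a_3=0,\qquad b_0+b_0'=b_1+b_1'=b_2+b_2'=b_3+b_3'.
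\]
The group is the direct sum of the subgroups generated by the $a$'s, the $b$'s and the $c$'s. Hence a sum of two generators from different families has only one such expression, up to order. Given a \emph{state} $\tau\in\{1,2,3\}$, let $S$ consist of the twelve elements
\[
u=0,\quad u'=a_0+a_\tau,\quad w_i=a_i+b_i,\quad w=b_0+b_0',\quad y_j=w+a_0+c_j,\quad y_j'=w+a_j+c_j.
\]
Define $i^*\ne i$ by $a_{i^*}=a_i+a_0+a_\tau$. Comparing the three components, we find that the pairs joined by hops are exactly the following.
\[
\begin{array}{ll|ll|ll}
\text{ends}&\text{sum}&\text{ends}&\text{sum}&\text{ends}&\text{sum}\\ \hline
u,u'&a_0+a_\tau & w_i,w&a_i+b_i' & w_0,y_j&b_0'+c_j\\
y_j,y_j'&a_0+a_j & u,w&b_0+b_0' & w_j,y_j'&b_j'+c_j\\
u,w_i&a_i+b_i & w,y_j&a_0+c_j & y_j,y_l&c_j+c_l\\
u',w_i&a_{i^*}+b_i & w,y_j'&a_j+c_j & &
\end{array}
\]
We note two consequences. First, a hop that uses a rail has its pair of ends determined by its sum. Second, the graph, with its twelve named vertices, does not depend on $\tau$. Indeed, it is obtained from the piece on the other eleven vertices by joining $u'$ to $a_0,\ldots,a_3$, and joining $u'$ to each $w_i$ by a new path of length two.

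We now assemble $G$. Number the edges of $B$ at each position by $1,\ldots,K$. The \emph{letter} of an edge that is not a switch consists of this number and the code $\kappa$ of its position. Edges of $\Lambda$ inherit the letters of their labels. There are $O(1)$ letters, and different labels with positions within distance $D$ have different letters.

Start with the vertices of $\Lambda$ and none of its edges.
\begin{itemize}
\item For each letter $\lambda$, add a tube. Whenever $f_i$ has letter $\lambda$, identify the two $S$-vertices of section $3i$ with the ends of $f_i$. We call such a section \emph{used}.
\item For each existential bundle, add a choice piece. Identify $u,u'$ with the left and right ends of the merged switch. Identify $y_j,y_j'$ with the left and right ends of the bundle's $j$th switch in $\Lambda_2$.
\end{itemize}
Thus each edge of $\Lambda$ \emph{belongs} to one piece, and pieces meet only at vertices of $\Lambda$. A hop between the ends of an edge of $\Lambda$, in the piece to which that edge belongs, is called \emph{main}. Write $S$ and $T$ for the unions of the corresponding sides of all pieces. All degrees are $O(1)$ so far. For $k$ large enough we can therefore complete $G$ by adding pendant edges, called \emph{plumes} in \cite{manin}, until every vertex of $S$ has degree $k$. The graph $G$ is bipartite and has maximum degree $k$.

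\begin{claim}\label{sep}
No two vertices of one piece are identified. If two vertices are the ends of a hop in one piece, then no other piece contains both.
\end{claim}
\begin{proof}
Two edges of $\Lambda$ belonging to the same piece are at distance at least 2. For switches this follows from (S2). Two edges with the same letter at distance at most 1 would have positions within $2K$. They would then be twins, again contradicting (S2). This proves the first assertion.

Used sections are at least three apart. So a hop with both ends in $\Lambda$ is either main or joins some $y_j$ to some $y_l$. If another piece contained both ends of a main hop, two of its edges would be at distance at most 1, which we have excluded. If another piece contained $y_j$ and $y_l$, it would be a tube. The edges of $\Lambda_2$ with its letter at $y_j$ and at $y_l$ would have positions within $2K$, so they would be the same edge. This edge would join two switches, against (S2).
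\end{proof}

Give each edge of a piece a \emph{time}. In a tube, the edges of section $j$ and the edges with generator $r_j$ have time $\lceil j/3\rceil$. In a choice piece, all edges have as their time the least $i$ such that $f_i$ belongs to the piece. The \emph{site} of an edge of time $i$ is the position of $f_i$. Edges that meet within a piece have times differing by at most 1. By Lemma~\ref{layout}(2), any two piece edges that meet have sites within distance $3K$.

Let $X_i$ be the set of vertices that meet both an edge of time at most $i$ and an edge of time at least $i$. These sets form a path decomposition of $G$ without its plumes. Only $O(1)$ edges have any given time. A vertex outside $\Lambda$ meets edges of at most two consecutive times. At a vertex of $\Lambda$, each time is within 3 of the index of an incident edge $f_j$. So $|X_i|=O(1)$ by Lemma~\ref{layout}(3). The plumes raise the width by at most 1, so $G$ has pathwidth at most an absolute constant $w_0$.

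\begin{claim}\label{no}
If $\pi(G)\le k$, then there is a blocking setting.
\end{claim}
\begin{proof}
Fix a nonrepetitive $k$-coloring. Within a piece, write $C(s,g)$ for the color of the edge from $s$ to $s+g$. Suppose that $s+s'=g+g'$, and that this is the only such expression up to order. By Claim~\ref{sep}, $s$ and $s'$ have exactly two common neighbors in $G$. Lemma~\ref{sat} then gives
\[
C(s,g)=C(s',g),\qquad C(s,g')=C(s',g').\tag{$*$}
\]

The $S$-vertices of a tube are connected by hops with sums $a+a'$ and $a+r_j$. So $C(s,a)$ is a constant $\alpha$ on the tube. Similarly $C(s,a')$ is a constant $\alpha'$. Every edge of $\Lambda$ belonging to the tube can therefore be crossed, in either direction, by a main hop colored $\alpha\alpha'$.

In a choice piece, put $\alpha_i=C(u,a_i)$. By $(*)$ we have $\alpha_i=C(w_i,a_i)=C(w,a_i)$. Applying $(*)$ again gives $C(y_j,a_0)=\alpha_0$ and $C(y_j',a_j)=\alpha_j$. So the hop from $y_j$ to $y_j'$ through $w+c_j$ is colored $\alpha_0\alpha_j$.

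The common neighbors of $u$ and $u'$ are $a_0,\ldots,a_3$. The hop through $a_0$ is colored $\alpha_0\beta$ for some $\beta$. By Lemma~\ref{sat} another hop from $u$ to $u'$ begins with $\beta$, so $\beta=\alpha_j$ for some $j\in\{1,2,3\}$. Let $\sigma$ select the $j$th switch of this bundle.

Under $\sigma$, any two twins can be crossed in the same direction by main hops with the same colors, and the hops chosen for different edges have different middle vertices. If $\sigma$ were not blocking, the path from Lemma~\ref{base}(1) would thus give a square path in $G$.
\end{proof}

For the converse, let $\sigma$ be blocking. Put each choice piece in the state $\tau$ for which $\sigma$ selects the $\tau$th switch of its bundle. At most $6K$ rails of a tube have a given site; number them. Color the edges of the pieces as follows.
\begin{itemize}
\item In the tube of $\lambda$, edges with generators $a$ and $a'$ get the \emph{letter colors} $(\lambda,a)$ and $(\lambda,a')$.
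\item In the tube of $\lambda$, an edge whose generator is a rail gets the color consisting of $\lambda$, the code of its site, and the number of the rail.
\item In a choice piece, an edge gets the color consisting of the code of its site and the name of its generator.
\end{itemize}
These three kinds of colors are disjoint, and we let $k_0=O(1)$ be the total number of possible colors. Within a piece, the color of an edge depends only on its generator. Conversely, the color and site of an edge determine its piece and generator, and a letter color does so by itself.

The coloring is proper. Within a piece, edges that meet have different generators and sites within distance $D$. Pieces that meet have disjoint palettes, since different choice pieces do not meet. For $k\ge k_0$, we extend the coloring properly to the plumes.

Suppose that $P=v_0v_1\cdots v_{2t}$ is a square path, with edges $e_i=v_{i-1}v_i$. Then $t\ge2$. Only $e_1$ and $e_{2t}$ can be plume edges, and neither is if $v_0\in S$. Put
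\[
I=\{1,\ldots,t\}\ \text{ if }v_0\in S,\qquad I=\{2,\ldots,t-1\}\ \text{ otherwise.}
\]
Call $i\in I$ \emph{good} if neither $e_i$ nor $e_{i+t}$ is an edge of an unused section.

\begin{claim}\label{match}
For $i\in I$, the edges $e_i$ and $e_{i+t}$ lie in the same piece and have the same generator. If $i$ is good, they also have the same site.
\end{claim}
\begin{proof}
If $i$ is not good, the two edges have a letter color, and we are done. If $i$ is good, their common color records the code of the site of each.

Among any four consecutive indices in $I$, one is good. Otherwise each half would contain four consecutive edges with letter colors, and one of these two runs would include an edge of an unused section. Such a section meets no other piece edge with a letter color. The whole run would thus lie in a 4-cycle, which is impossible in a path.

List the edges $e_i$ for good $i$, followed by the edges $e_{i+t}$ for good $i$. Consecutive edges in this list have indices differing by at most 9. Their sites are therefore within distance $27K=D$. By Lemma~\ref{code}, $e_i$ and $e_{i+t}$ have the same site for every good $i$. Site and color determine the piece and the generator.
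\end{proof}

\begin{claim}\label{single}
The edges $e_2,\ldots,e_{2t-1}$ do not all lie in one piece.
\end{claim}
\begin{proof}
Suppose they do, and let $g_i$ be the generator of $e_i$. If $v_0\in S$, then $e_1$ and $e_{2t}$ lie in this piece too, since a vertex of $T$ lies in only one piece. Claim~\ref{match} gives $v_0+v_{2t}=\sum_ig_i=0$, so $v_0=v_{2t}$.

Otherwise $v_1$ and $v_{2t-1}$ are distinct vertices of $S$, and Claim~\ref{match} gives $v_1+v_{2t-1}=g_t+g_{t+1}$. So $x=v_1+g_{t+1}=v_{2t-1}+g_t$ is a vertex of the piece. The edge $v_1x$ has the color of $e_{t+1}$, which is that of $e_1$. The edge $v_{2t-1}x$ has the color of $e_t$, which is that of $e_{2t}$. As the coloring is proper, $v_0=x=v_{2t}$. In both cases $P$ is not a path.
\end{proof}

\begin{claim}
$t$ is even.
\end{claim}
\begin{proof}
Suppose $t$ is odd, so that $t\ge3$. Suppose that $P$ changes pieces at $v_i$, where $2\le i\le2t-2$. Then $v_i\in S$. If $i\ne t$, then by Claim~\ref{match} the path also changes pieces at the corresponding vertex $v_{i\pm t}$ of the other half. This is impossible, because that vertex is in $T$. By Claim~\ref{single}, then, there is exactly one change, and it occurs at $v_t$. But now $e_2$ and $e_{t+2}$ lie in different pieces, contradicting Claim~\ref{match}.
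\end{proof}

Let $W$ be the subpath formed by the edges $e_i$ with $i\in I$, and $W'$ the subpath formed by the edges $e_{i+t}$. Since $t$ is even, both are sequences of hops. Between them lies a subpath $Y$, which is either a single vertex or a single hop. Claim~\ref{single} shows that $W$ is nonempty. By Claim~\ref{match}, corresponding hops of $W$ and $W'$ lie in the same piece and have the same sum.

Note that $W$ and $W'$ cannot lie entirely in one piece. If they did, then $Y$ would lie in that piece by Claim~\ref{sep}, contradicting Claim~\ref{single}.

\begin{claim}
All hops of $W$ and $W'$ are main, and corresponding hops have the same label.
\end{claim}
\begin{proof}
Let $h,h'$ be corresponding hops, and suppose first that they use a rail. In a choice piece they would have the same pair of ends, which is impossible in a path. So they lie in a tube. Their sum determines the pair of sections they join, so their initial vertices lie in sections at most two apart.

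Move along $W$ and $W'$ in step, forward or backward. While we remain in the tube, the sum of the two current vertices is constant. So is the distance between their sections, which is the number of rails in that sum. At some point both paths must pass into another piece, the same for both. They do so at distinct vertices of used sections at most two apart, and hence of the same section. These two vertices are the ends of a hop in the tube, contradicting Claim~\ref{sep}.

So no hop of $W$ or $W'$ uses a rail. Suppose that $h$ or $h'$ lies in an unused section. Every hop from one of its ends to a third vertex uses a rail, so $W=h$ and $W'=h'$. Then both lie in one piece, which we have excluded. Thus all the hops are main.

If $h,h'$ lie in a tube, then their edges in $\Lambda$ have the same letter, and by Claim~\ref{match} the same position. So they have the same label. In a choice piece, a main hop has sum $a_0+a_j$ exactly when its label is the $j$th switch, so again the labels agree.
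\end{proof}

We may now regard $W$ and $W'$ as paths in $\Lambda$ with the same labels. By Lemma~\ref{base}(2) they lie in different copies, so $Y$ does not join some $y_j$ to some $y_l$. Hence $Y$ is a single vertex or a main hop. Lemma~\ref{base}(3) now shows that $\sigma$ is not blocking, a contradiction.

So the coloring is nonrepetitive. Together with Claim~\ref{no}, this shows that $\pi(G)\le k$ if and only if the sentence is true. For fixed $k$ the graph $G$ has $O(kM)$ vertices and can be built in polynomial time.
\end{proof}

\begin{rem}
Theorem~\ref{edge} contains the main theorem of \cite{manin}. Since the Thue number is at least the maximum degree, it also shows that deciding whether the two are equal is $\mathbf{\Sigma}_2^p$-complete on graphs of bounded degree and bounded pathwidth.
\end{rem}

\begin{thebibliography}{99}
\bibitem{alon} N. Alon, J. Grytczuk, M. Ha\l uszczak, and O. Riordan, Nonrepetitive colorings of graphs, \emph{Random Structures Algorithms} 21 (2002), 336--346.
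\bibitem{gmo} H. N. Gabow, S. N. Maheshwari, and L. J. Osterweil, On two problems in the generation of program test paths, \emph{IEEE Trans. Software Eng.} 2 (1976), 227--231.
\bibitem{kp} A. K\"undgen and M. J. Pelsmajer, Nonrepetitive colorings of graphs of bounded tree-width, \emph{Discrete Math.} 308 (2008), 4473--4478.
\bibitem{manin} F. Manin, The complexity of nonrepetitive edge coloring of graphs, arXiv:0709.4497 (2007).
\bibitem{ms} D. Marx and M. Schaefer, The complexity of nonrepetitive coloring, \emph{Discrete Appl. Math.} 157 (2009), 13--18.
\bibitem{su} M. Schaefer and C. Umans, Completeness in the polynomial-time hierarchy: a compendium, version of October 5, 2008.
\bibitem{stock} L. J. Stockmeyer, The polynomial-time hierarchy, \emph{Theoret. Comput. Sci.} 3 (1976), 1--22.
\bibitem{thue1} A. Thue, \"Uber unendliche Zeichenreihen, \emph{Norske Vid. Selsk. Skr. I Mat.-Nat. Kl.} 7 (1906), 1--22.
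\bibitem{thue2} A. Thue, \"Uber die gegenseitige Lage gleicher Teile gewisser Zeichenreihen, \emph{Norske Vid. Selsk. Skr. I Mat.-Nat. Kl.} 1 (1912), 1--67.
\bibitem{wood} D. R. Wood, Nonrepetitive graph colouring, \emph{Electron. J. Combin.} (2021), Dynamic Survey DS24.
\bibitem{wrath} C. Wrathall, Complete sets and the polynomial-time hierarchy, \emph{Theoret. Comput. Sci.} 3 (1976), 23--33.
\end{thebibliography}

\end{document}
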